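\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tnabla}{\widetilde{\nabla}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\bt}{{\boldsymbol{t}}}
\newcommand{\bb}{{\boldsymbol{\beta}}}
\newcommand{\vol}{\mathrm{vol}}

\title[Uniform estimates on conifold connect sums]{Uniform estimates on conifold connect sums: a short proof via a choice of scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pacini's theorem that the Laplace operator on a parametric connect sum of conifolds is uniformly injective in weighted Sobolev spaces. The proof uses no Fredholm theory and no cut-off functions on the necks. An averaging argument selects one scale at which to take a limit, and the limit is ruled out by the maximum principle or by an ordinary differential equation.

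The same argument covers compact and non-compact connect sums and the uniform Poincar\'e inequality. We also prove the uniform Sobolev and Gagliardo-Nirenberg-Sobolev inequalities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many gluing constructions in Differential Geometry start from a manifold $L$ with conical singularities and replace each singularity by a small copy of an asymptotically conical manifold $\hat L$. The result is a family $(L_\bt,g_\bt)$ which degenerates as $\bt\to0$. To solve a nonlinear equation on $L_\bt$ one needs linear estimates whose constants survive the degeneration.

Pacini \cite{pacini} proved such estimates for a very general connect sum, and applied them to special Lagrangian submanifolds in \cite{pacini:gluing}. The central one is
\begin{equation}\label{eq:intro}
\|f\|_{W^p_{k,\bb_\bt}}\leq C\|\Delta_{g_\bt}f\|_{W^p_{k-2,\bb_\bt-2}},\qquad C\text{ independent of }\bt.
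\end{equation}
His proof has two layers. The first is the same estimate on $L$ and on $\hat L$. It comes from the Fredholm theory of Lockhart-McOwen \cite{lm}, which rests on Fourier analysis of operators on a cylinder and on the $L^p$ estimates of Maz'ya-Plamenevskii \cite{mp}. The second layer patches these two estimates together with logarithmic cut-off functions.

The goal of this paper is to replace both layers by one elementary argument. Assume that a sequence $f_n$ violates Equation \ref{eq:intro}.

\medskip
\textbf{Step 1:} For each dyadic scale $s$ we damp the norms by a small power of $\min(\rho/s,s/\rho)$, where $\rho$ is the radius function. The damping factors have bounded sum over all scales. There is thus a scale at which a single annulus, or a single compact core, controls the entire damped norm of $f_n$, while the damped norm of $\Delta f_n$ is negligible.

\medskip
\textbf{Step 2:} We rescale to this scale and take a limit. This gives a non-zero harmonic function on $L$, on $\hat L$ or on a cone, whose growth is only slightly worse than the weights allow. A Liouville-type lemma excludes it.

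\medskip
The main result is Theorem \ref{thm:main}. Its Corollaries \ref{cor:noncompact}, \ref{cor:compact} and \ref{cor:poincare} give Theorems 12.2, 12.3 and 13.1 of \cite{pacini}, for all the weights and neck sizes allowed there. Theorem \ref{thm:sobolev} and Corollary \ref{cor:gns} give the other two main results of that paper, Theorem 11.7 and Corollary 13.2. We rely only on the textbook facts listed in Section \ref{s:prelim}. In particular we assume no global estimate on $L$, on $\hat L$ or on a cone. The harmonic coordinates and the auxiliary operator $d\oplus d^*$ of \cite{pacini} are also not needed.

Both steps have precedents. Step 2 is the standard rescaling argument for weighted H\"older spaces, cf.\ Pacard \cite{pacard}, Biquard-Minerbe \cite[Section 1.3]{bm} and Sz\'ekelyhidi \cite[Chapter 8]{sz}, and the methods behind our Liouville lemma are classical. In the H\"older setting one rescales at a point where a supremum is almost attained. An $L^p$ norm can instead be spread thinly over many scales, so that every such limit vanishes. This is the difficulty which the global estimates on cones normally take care of, and which Step 1 removes. The idea of summing over all positions and then selecting a good one appears in the theory of limit operators, cf.\ Lindner-Seidel \cite[Section 3]{ls}, where it is combined with cut-offs and commutator estimates. The principle that the failure of an estimate is detected by a slowly growing solution of a limit equation is known in that theory and in connection with Shnol's theorem, cf.\ \cite{rrs}, \cite{be}. Our contribution is the damped form of the selection, and the observation that it handles necks and ends together.

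One last comment. Since we argue by contradiction, we do not express $C$ in terms of the corresponding constants for $L$ and $\hat L$, as the proof in \cite{pacini} does. The statements there assert only the existence of $C$.

\section{Preliminaries}\label{s:prelim}

Let $(X,g)$ be a Riemannian manifold of dimension $m\geq2$, with two positive continuous functions $\rho$ and $w$. For sections $\sigma$ of a metric bundle with a metric connection, set
\[
\|\sigma\|_{W^p_{k;w}}^p:=\sum_{j=0}^k\int_X|w\rho^j\nabla^j\sigma|^p\rho^{-m}\,\vol_g,\qquad
\|\sigma\|_{C^k_w}:=\sum_{j=0}^k\sup_X|w\rho^j\nabla^j\sigma|.
\]
The space $W^p_{k;w}$ is the completion of the smooth sections of finite norm. We write $W^p_k$ for the usual spaces, \textit{i.e.} for $\rho=w=1$.

Throughout the paper $P$ is one of two operators on functions, $l$ is its order and $k\geq l$:
\begin{itemize}
\item $P=\Delta=d^*d$, with $l=2$, $1<p<\infty$ and $m\geq3$;
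\item $P=d$, with $l=1$ and $1\leq p<\infty$.
\end{itemize}
To a function $f$ which is locally in $W^p_k$ we attach two measures,
\[
\mu_f:=\sum_{j=0}^k|w\rho^j\nabla^jf|^p\rho^{-m}\,\vol_g,\qquad
\mu'_f:=\sum_{j=0}^{k-l}|w\rho^{l+j}\nabla^jPf|^p\rho^{-m}\,\vol_g.
\]
Their total masses are $\|f\|^p_{W^p_{k;w}}$ and $\|Pf\|^p_{W^p_{k-l;\rho^lw}}$. For constants $\lambda,c>0$, both measures are unchanged by the substitution
\begin{equation}\label{eq:scaling}
(g,\rho,w,f)\mapsto(\lambda^{-2}g,\ \lambda^{-1}\rho,\ c^{-1}w,\ cf).
\end{equation}

We will use the following facts. Here $U\Subset V\Subset X$ are open sets.
\begin{description}
\item[F1] On a compact manifold with boundary, $W^p_1$ embeds into $L^q$ if $p\leq q<\infty$ and $1/q\geq1/p-1/m$, and into $C^0$ if $p>m$. The embedding into $L^p$ is compact \cite[Theorem 7.26]{gt}.
\item[F2] $\|u\|_{W^p_k(U)}\leq C(\|Pu\|_{W^p_{k-l}(V)}+\|u\|_{L^p(V)})$ for $u\in W^p_k(V)$. This is trivial for $P=d$. For $P=\Delta$ it is \cite[Theorem 9.11]{gt}, applied to $u$ and its derivatives.
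\item[F3] Harmonic functions are smooth and satisfy $\sup_U|u|\leq C\|u\|_{L^p(V)}$, with one constant for all metrics $C^1$-close to a given one \cite[Theorems 9.19, 9.20]{gt}. Subharmonic functions, \textit{i.e.} those with $\Delta u\leq0$, satisfy the weak and strong maximum principles \cite[Theorems 3.1, 3.5]{gt}.
\item[F4] On a closed manifold $\Delta$ has discrete non-negative spectrum, and its eigenfunctions span a dense subspace of $L^2$.
\end{description}

\section{Harmonic functions on conifolds}\label{s:harmonic}

Given a closed connected Riemannian manifold $(\Sigma_i,g_i')$ of dimension $m-1$, let $C_i:=\Sigma_i\times(0,\infty)$ carry the metric $\tg_i:=dr^2+r^2g_i'$ and its Levi-Civita connection $\tnabla$.

\begin{definition}\label{def:conifold}
A \textit{conifold} is a Riemannian manifold $(X,g)$ consisting of a compact \textit{core} and finitely many \textit{ends}, attached along the boundary components of the core. Each end is of the form $\Sigma_i\times(0,\epsilon]$ (\textit{conically singular}, CS) or $\Sigma_i\times[R,\infty)$ (\textit{asymptotically conical}, AC). On it we require
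\begin{equation}\label{eq:ends}
r^j|\tnabla^j(g-\tg_i)|_{\tg_i}=O(r^{\nu_i})\quad\text{for all }j\geq0,
\end{equation}
with $\nu_i>0$ in the CS case and $\nu_i<0$ in the AC case.

A \textit{weighted} conifold also carries a smooth \textit{radius function} $\rho>0$, equal to $r$ on the ends, and a smooth function $\bb$, equal to a constant $\beta_i$ on each end. We set $w:=\rho^{-\bb}$. A connected weighted conifold is \textit{anchored} if it has an AC end with $\beta_i<0$ or a CS end with $\beta_i>0$.
\end{definition}

By shortening the ends we may use the same $\epsilon$ and $R$ for all of them.

\begin{example}\label{e:cone}
The \textit{weighted cone} $(C_i,\tg_i,r,r^{-\beta_i})$ has one CS end and one AC end, both of weight $\beta_i$. It is anchored whenever $\beta_i\neq0$.
\end{example}

\begin{definition}
The set of \textit{exceptional weights} of an end is $\mathcal D_i:=\{0\}$ if $P=d$, and
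\[
\mathcal D_i:=\{\gamma\in\R:\gamma(\gamma+m-2)\text{ is an eigenvalue of }\Delta_{\Sigma_i}\}
\]
if $P=\Delta$. The latter set is closed and discrete, contains $0$ and $2-m$, and does not meet $(2-m,0)$.
\end{definition}

Given finitely many ends with non-exceptional weights, we fix $\delta>0$ and a damping function $\kappa$ by
\begin{equation}\label{eq:delta}
[\beta_i-\delta,\beta_i+\delta]\cap\mathcal D_i=\emptyset\ \text{ for all }i,\qquad \kappa(x):=\min(x,1/x)^{p\delta}.
\end{equation}
For the Laplacian we will also use the condition
\begin{equation}\label{eq:signs}
\beta_i<0\text{ on all AC ends},\qquad\beta_i>2-m\text{ on all CS ends}.
\end{equation}

\begin{lemma}\label{l:liouville}
Let $X$ be a connected weighted conifold satisfying Equation \ref{eq:delta}. If $P=\Delta$, assume that $X$ is a weighted cone or satisfies Equation \ref{eq:signs}. If $Pu=0$ and $\int_X\kappa(\rho)\,d\mu_u<\infty$, then $u$ is constant. If moreover $X$ is anchored, then $u=0$.
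\end{lemma}

\begin{proof}
For either operator, $u$ is harmonic. As $s$ runs out along an end, the annuli $\{s/4<r<4s\}$ with the metrics $s^{-2}g$ converge, after dilation, to a fixed annulus in $C_i$. By F3,
\[
\sup_{r=s}|u|^p\leq C\int_{s/4<r<4s}|u|^pr^{-m}\,\vol_g\leq C\,s^{p\beta_i}/\kappa(s).
\]
In other words,
\begin{equation}\label{eq:growth}
u=O(r^{\beta_i+\delta})\text{ on AC ends},\qquad u=O(r^{\beta_i-\delta})\text{ on CS ends}.
\end{equation}
Since $0\in\mathcal D_i$, the numbers $\beta_i\pm\delta$ have the sign of $\beta_i$. If $X$ is anchored, $u$ therefore tends to zero along some end. It thus suffices to prove that $u$ is constant. This is clear for $P=d$, so let $P=\Delta$.

Assume $X$ is a weighted cone. Let $\Delta_{\Sigma_i}\varphi=e\varphi$ and set $y(r):=\int_{\Sigma_i}u(\cdot,r)\varphi$. Then $r^2y''+(m-1)ry'=ey$, so $y$ is a linear combination of two distinct powers $r^\gamma$ with $\gamma\in\mathcal D_i$. If $y\neq0$, Equation \ref{eq:growth} shows that the largest exponent which occurs is at most $\beta_i+\delta$, and that the smallest is at least $\beta_i-\delta$. This contradicts Equation \ref{eq:delta}. Thus $y=0$ for every $\varphi$, and $u=0$ by F4.

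Now assume Equation \ref{eq:signs}. On a CS end we have $\beta_i-\delta>2-m$, because $2-m\in\mathcal D_i$. Choose $\gamma\in(2-m,0)$ with $\gamma<\beta_i-\delta$. By Equation \ref{eq:ends},
\[
\Delta r^\gamma=\bigl(-\gamma(\gamma+m-2)+o(1)\bigr)r^{\gamma-2}>0
\]
on some region $\{r\leq r_0\}$. For $\eta>0$ the functions $\pm u-\eta r^\gamma$ are subharmonic there and tend to $-\infty$ as $r\to0$. Applying the maximum principle and letting $\eta\to0$, we find $|u|\leq\max_{r=r_0}|u|$ on this region. On the AC ends, $u$ tends to zero. Hence $|u|$ attains its supremum over $X$, and $u$ is constant by the strong maximum principle.
\end{proof}

\section{Conifold connect sums}\label{s:sums}

We now recall the construction of \cite[Definition 11.6]{pacini}. Let $(L,g)$ and $(\hat L,\hat g)$ be weighted conifolds. We call the connected components $(M,g_M,\rho_M,w_M)$ of $L\amalg\hat L$ the \textit{pieces}, and denote their cores by $K_M$. Some CS ends of $L$ are paired bijectively with some AC ends of $\hat L$. These ends are called \textit{marked}, and paired ends have the same cone and the same weight. Each piece $M\subseteq\hat L$ has at least one marked end, and its marked ends have a common weight $\beta_M$.

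\begin{definition}\label{def:sum}
Let $\bt$ consist of one small number $t_M>0$ for each piece $M\subseteq\hat L$. For $M\subseteq L$ set $t_M:=1$ and $\beta_M:=0$. Give each piece the rescaled data
\begin{equation}\label{eq:rescaled}
(t_M^2g_M,\ t_M\rho_M,\ t_M^{-\beta_M}w_M),
\end{equation}
and use $r:=t_M\rho_M$ as the radial coordinate on its ends. A pair of marked ends now has the form $\Sigma_i\times(0,\epsilon]\subset L$ and $\Sigma_i\times[t_MR,\infty)\subset M\subseteq\hat L$. Both have radius function $r$ and weight function $r^{-\beta_i}$. Replace each such pair by the \textit{neck} $\Sigma_i\times[t_MR,\epsilon]$. This defines the \textit{parametric connect sum} $L_\bt$ and the functions $\rho_\bt$, $w_\bt$.

Fix $\tau\in(0,1)$. Off the necks, $g_\bt$ is the metric of Equation \ref{eq:rescaled}. On a neck it equals $t_M^2g_M$ for $r\leq t_M^\tau$ and $g$ for $r\geq2t_M^\tau$. In between it is any smooth interpolation such that, for all $j\geq0$,
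\begin{equation}\label{eq:interpolation}
\sup_{t_M^\tau\leq r\leq2t_M^\tau}r^j|\tnabla^j(g_\bt-\tg_i)|_{\tg_i}\to0\quad\text{as }\bt\to0.
\end{equation}
As in \cite{pacini}, the subscripts $\bb_\bt$ and $\bb_\bt-l$ denote the spaces on $(L_\bt,g_\bt,\rho_\bt)$ with weight functions $w_\bt$ and $\rho_\bt^lw_\bt$.
\end{definition}

By ``small $\bt$'' we mean that all entries of $\bt$ lie below some threshold. No relation between the entries is assumed.

We call the necks and the unmarked ends of $L_\bt$ its \textit{tubes}. On a tube, $r$ ranges over an interval with endpoints $0\leq a<b\leq\infty$. Any endpoint other than $0$ or $\infty$ equals $t_MR$ or $t_M\epsilon$, where $K_M$ is the core attached there. On each tube $\rho_\bt=r$ and $w_\bt$ is a constant multiple of $r^{-\beta_i}$. Set $\nu:=\min|\nu_i|$. Since dilations are homotheties of $\tg_i$, Equations \ref{eq:ends} and \ref{eq:interpolation} give
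\begin{equation}\label{eq:tube}
r^j|\tnabla^j(g_\bt-\tg_i)|_{\tg_i}\leq C_j\bigl((a/r)^\nu+(r/b)^\nu\bigr)+o(1),
\end{equation}
where $o(1)$ tends to zero uniformly as $\bt\to0$.

\begin{definition}
Cover each tube by consecutive annuli $\Sigma_i\times[s,2s]$, starting from a core. On a neck, start from $r=t_MR$ and replace the last annulus by $\Sigma_i\times[\epsilon/2,\epsilon]$. The \textit{cells} $Q$ of $L_\bt$ are these annuli, of \textit{size} $s_Q:=s$, and the cores $K_M$, of size $s_Q:=t_M$.
\end{definition}

The cells cover $L_\bt$, and almost every point lies in at most two of them. This already gives the Sobolev Embedding Theorems. They are not used in Section \ref{s:laplace}.

\begin{theorem}\label{thm:sobolev}
Let $1\leq p<\infty$, and let $k\geq0$, $h\geq1$ be integers. For any metric bundle with a metric connection over $L_\bt$,
\begin{align*}
\|\sigma\|_{W^q_{k,\bb_\bt}}&\leq C\|\sigma\|_{W^p_{k+h,\bb_\bt}}&&\text{if }p\leq q<\infty\text{ and }1/q\geq1/p-h/m,\\
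\|\sigma\|_{C^k_{\bb_\bt}}&\leq C\|\sigma\|_{W^p_{k+h,\bb_\bt}}&&\text{if }hp>m,
\end{align*}
with $C$ independent of the bundle and of small $\bt$.
\end{theorem}

\begin{proof}
We treat the second case as $q=\infty$, and first take $h=1$. The metrics $g_M$ are uniformly equivalent to the conical metrics on the ends, and Equation \ref{eq:interpolation} controls the interpolation. Thus each $(Q,s_Q^{-2}g_\bt)$ is uniformly bi-Lipschitz to one of the finitely many manifolds $(K_M,g_M)$ and $(\Sigma_i\times[1,2],\tg_i)$. On $Q$, the functions $\rho_\bt/s_Q$ and $w_\bt/\max_Qw_\bt$ lie between fixed positive constants. For $w=\rho_\bt^jw_\bt$, F1 and scale invariance then give
\[
\|u\|_{W^q_{0;w}(Q)}\leq C\|u\|_{W^p_{1;w}(Q)},
\]
with $C$ independent of $Q$ and $\bt$. Since $\|\cdot\|_{\ell^q}\leq\|\cdot\|_{\ell^p}$, summing over the cells gives the same inequality on $L_\bt$. Apply it to $u=|\nabla^j\sigma|$ for $j\leq k$, noting that $|du|\leq|\nabla^{j+1}\sigma|$ almost everywhere because the connection is metric. This proves the case $h=1$. In general, pass from $1/p$ to $1/q$ in $h$ equal steps.
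\end{proof}

We conclude by describing how $L_\bt$ looks from a cell as $\bt\to0$. A \textit{model} is either a piece or the weighted cone of one of the ends of $L\amalg\hat L$.

\begin{lemma}\label{l:limits}
Let $\bt_n\to0$ and let $Q_n$ be a cell of $L_{\bt_n}$, of size $s_n$. Along a subsequence there exist a model $(X,g_X,\rho_X,w_X)$, constants $\lambda_n,c_n>0$ and open sets $U_n\subseteq L_{\bt_n}$ containing $Q_n$, identified with open subsets of $X$, such that:
\begin{enumerate}
\item Each compact subset of $X$ lies in $U_n$ for large $n$.
\item On $U_n$ we have $\lambda_n^{-1}\rho_{\bt_n}=\rho_X$ and $c_n^{-1}w_{\bt_n}=w_X$. The metrics $\lambda_n^{-2}g_{\bt_n}$ converge smoothly to $g_X$ on compact sets.
\item The ratios $\lambda_n/s_n$ are bounded away from $0$ and $\infty$, and all $Q_n$ lie in one compact set $Z\subseteq X$.
\end{enumerate}
If $X$ is a piece, the identification is the identity on its core.
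\end{lemma}

\begin{proof}
We may assume that the $Q_n$ are all the same core, or that they all lie in the same tube, with endpoints $a_n$, $b_n$. In the latter case we may assume that $a_n/s_n$ and $s_n/b_n$ converge in $[0,1]$.

If both limits are zero, let $X$ be the weighted cone of that tube and set $\lambda_n:=s_n$. Let $U_n$ be the interior of the tube, placed in $X$ via $(\theta,r)\mapsto(\theta,r/s_n)$. The metrics converge by Equation \ref{eq:tube}, and the other claims are immediate.

Otherwise $Q_n$ is a core $K_M$, or $s_n$ is comparable to an endpoint at which a core $K_M$ is attached. Set $X:=M$, $\lambda_n:=t_M$ and $c_n:=t_M^{-\beta_M}$, evaluated at $\bt_n$. Let $U_n$ be the interior of the union of $K_M$ and the tubes attached to it, seen as a subset of $M$. On $U_n$ the data of $L_{\bt_n}$ are those of Equation \ref{eq:rescaled}, except for the metric on part of the marked ends. This part lies in $\{\rho_M\geq t_M^{\tau-1}\}$ if $M\subseteq\hat L$, and in $\{\rho_M\leq2(\max\bt_n)^\tau\}$ if $M\subseteq L$. These sets also contain $M\setminus U_n$, and they leave every compact set. This proves (1) and (2). Finally, $s_n$ is comparable to $t_M$, so $Q_n$ lies in a fixed set $\{C^{-1}\leq\rho_M\leq C\}$, which is compact.
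\end{proof}

\section{The Laplacian on conifold connect sums}\label{s:laplace}

We state the main result for both operators, since the proof is the same. Set
\[
E_\bt:=\Bigl\{f\in W^p_{k,\bb_\bt}(L_\bt):\int_{K_M}f\,\vol_g=0\text{ for each non-anchored piece }M\subseteq L\Bigr\}.
\]

\begin{theorem}\label{thm:main}
Assume that the weights of all ends of $L$ and $\hat L$ are non-exceptional for $P$, and that those of the marked ends are negative. If $P=\Delta$, assume also that $L$ and $\hat L$ satisfy Equation \ref{eq:signs}. Then there exists $C>0$ such that, for all small $\bt$ and all $f\in E_\bt$,
\[
\|f\|_{W^p_{k,\bb_\bt}}\leq C\|Pf\|_{W^p_{k-l,\bb_\bt-l}}.
\]
\end{theorem}

\begin{proof}
Assume not. Then there exist $\bt_n\to0$ and $f_n\in E_{\bt_n}$ whose measures $\mu_n:=\mu_{f_n}$ and $\mu_n':=\mu'_{f_n}$ satisfy
\[
n\,\mu_n'(L_{\bt_n})<\mu_n(L_{\bt_n})<\infty.
\]
Choose $\delta$ and $\kappa$ as in Equation \ref{eq:delta}, for all ends of $L$ and $\hat L$.

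\medskip
\textbf{Step 1: choice of scale.} There is a constant $A$, independent of $\bt$, such that
\begin{equation}\label{eq:sum}
\sum_Q\kappa(x/s_Q)\leq A\quad\text{for all }x>0.
\end{equation}
Indeed, each core and each last annulus of a neck contributes at most $1$. The sizes of the remaining cells of a tube form a geometric progression of ratio $2$, so together they contribute at most $2/(1-2^{-p\delta})$.

Set $x=\rho_{\bt_n}$ in Equation \ref{eq:sum} and integrate. Since the cells cover $L_{\bt_n}$,
\[
\sum_Q\int_{L_{\bt_n}}\kappa(\rho_{\bt_n}/s_Q)\,d(\mu_n+n\mu_n')<2A\,\mu_n(L_{\bt_n})\leq\sum_Q2A\,\mu_n(Q).
\]
Some cell $Q_n$, of size $s_n$, must therefore satisfy
\begin{equation}\label{eq:good}
\int_{L_{\bt_n}}\kappa(\rho_{\bt_n}/s_n)\,d(\mu_n+n\mu_n')<2A\,\mu_n(Q_n).
\end{equation}
In particular $\mu_n(Q_n)>0$. We multiply $f_n$ by a constant so that $\mu_n(Q_n)=1$.

\medskip
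\textbf{Step 2: the limit.} Apply Lemma \ref{l:limits} to the cells $Q_n$. On $U_n\subseteq X$ set $u_n:=c_nf_n$ and $g_n:=\lambda_n^{-2}g_{\bt_n}$. By Equation \ref{eq:scaling}, $\mu_n$ and $\mu_n'$ restrict to the measures of $u_n$ with respect to $(g_n,\rho_X,w_X)$. We have $\rho_{\bt_n}/s_n=(\lambda_n/s_n)\rho_X$ and $\kappa(xy)\geq\kappa(x)\kappa(y)$. For large $n$, Equation \ref{eq:good} and Lemma \ref{l:limits}(3) thus give
\begin{equation}\label{eq:bounds}
\mu_n(Z)\geq1,\qquad\int_{U_n}\kappa(\rho_X)\,d\mu_n\leq C,\qquad\int_{U_n}\kappa(\rho_X)\,d\mu_n'\leq C/n.
\end{equation}
Hence, on each compact subset of $X$, the sequence $u_n$ is bounded in $W^p_k$ and $P_{g_n}u_n\to0$ in $W^p_{k-l}$. Since $g_n\to g_X$ smoothly, also $P_{g_X}u_n\to0$ there. By F1 and a diagonal argument, a subsequence converges locally in $L^p$. By F2, applied to the differences $u_n-u_{n'}$, it converges locally in $W^p_k$. Passing to the limit in Equation \ref{eq:bounds} on each compact set, we find that the limit $u$ satisfies
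\[
\mu_u(Z)\geq1,\qquad\int_X\kappa(\rho_X)\,d\mu_u\leq C,\qquad Pu=0.
\]

By Lemma \ref{l:liouville}, $u$ is a non-zero constant and $X$ is not anchored. The cones are anchored because $\beta_i\neq0$, and the pieces of $\hat L$ are anchored by their marked ends. So $X$ is a non-anchored piece $M\subseteq L$. But then $\int_{K_M}u_n\,\vol_g=0$ for all $n$, and hence $\int_{K_M}u\,\vol_g=0$. This is a contradiction.
\end{proof}

\subsubsection*{Non-compact conifolds}
The following is \cite[Theorem 12.2]{pacini}.

\begin{corollary}\label{cor:noncompact}
Assume that the weights of $L$ and $\hat L$ are non-exceptional for $\Delta$ and satisfy Equation \ref{eq:signs}, and that each component of $L$ is anchored. Let $1<p<\infty$ and $k\geq2$. Then Equation \ref{eq:intro} holds for all small $\bt$ and all $f\in W^p_{k,\bb_\bt}(L_\bt)$.
\end{corollary}

\begin{proof}
The marked weights are negative because the marked ends of $\hat L$ are AC. Theorem \ref{thm:main} thus applies, and $E_\bt$ is the whole space.
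\end{proof}

\subsubsection*{Smooth compact manifolds}
If all ends are marked then $L_\bt$ is compact, and we obtain \cite[Theorem 12.3]{pacini}.

\begin{corollary}\label{cor:compact}
Assume that $L_\bt$ is compact and that $L$, $\hat L$ carry the same constant weight in $(2-m,0)$. Let $N$ be the number of components of $L$, and let $1<p<\infty$, $k\geq2$. Then $E_\bt$ is a closed subspace of codimension $N$ which contains no non-zero constant, and Equation \ref{eq:intro} holds on $E_\bt$ for all small $\bt$. If $N=1$ then $W^p_{k,\bb_\bt}=E_\bt\oplus\R$ and $\Delta_{g_\bt}(E_\bt)=\Delta_{g_\bt}(W^p_{k,\bb_\bt})$.
\end{corollary}

\begin{proof}
Weights in $(2-m,0)$ satisfy all the assumptions of Theorem \ref{thm:main}. All ends of $L$ are CS with negative weight, so no component of $L$ is anchored. Thus $E_\bt$ is defined by $N$ continuous linear functionals with disjoint supports, each positive on the function $1$. The remaining claims follow from this and from $\Delta_{g_\bt}1=0$.
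\end{proof}

\section{Further Sobolev-type inequalities on conifold connect sums}

We now take $P=d$. The outcome is a uniform Poincar\'e inequality.

\begin{corollary}\label{cor:poincare}
Assume that $\beta_i\neq0$ on all ends of $L$ and $\hat L$, that $\beta_i<0$ on the marked ends, and that each component of $L$ is anchored. Let $1\leq p<\infty$ and $k\geq1$. Then there exists $C>0$ such that, for all small $\bt$ and all $f\in W^p_{k,\bb_\bt}(L_\bt)$,
\[
\|f\|_{W^p_{k,\bb_\bt}}\leq C\|df\|_{W^p_{k-1,\bb_\bt-1}}.
\]
\end{corollary}

\begin{proof}
This is Theorem \ref{thm:main}, with $E_\bt$ again the whole space.
\end{proof}

\begin{corollary}\label{cor:gns}
Under the same assumptions, let $1\leq p<m$ and $p^*:=mp/(m-p)$. Then there exists $C>0$ such that, for all small $\bt$ and all $f\in W^p_{1,\bb_\bt}(L_\bt)$,
\[
\|f\|_{L^{p^*}_{\bb_\bt}}\leq C\|df\|_{L^p_{\bb_\bt-1}}.
\]
\end{corollary}

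\begin{proof}
Theorem \ref{thm:sobolev} bounds the left hand side by $C\|f\|_{W^p_{1,\bb_\bt}}$. Now apply Corollary \ref{cor:poincare} with $k=1$.
\end{proof}

\begin{remark}
Theorem 13.1 and Corollary 13.2 of \cite{pacini} assume that the weights are non-exceptional for $d\oplus d^*$ on even forms. On every cone the constant function $1$ lies in the kernel of that operator, so their assumption implies our condition $\beta_i\neq0$.

The constant in Corollary \ref{cor:gns} depends on $p$, and \cite[Corollary 13.2]{pacini} must be read in the same way. Otherwise, fixing $\bt$ and letting $p\to m$ would give $\sup|f|\leq C\|df\|_{L^m}$ for all smooth $f$ supported in a small ball, which is false.
\end{remark}

\end{document}
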